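\documentclass{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{An infinite group all of whose isometric actions have discrete orbits}
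\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct an infinite, finitely generated group $\Gamma$ such that every orbit of every isometric action of $\Gamma$, on any metric space, is uniformly discrete.
  Consequently, an action of $\Gamma$ without fixed points on a separable metrisable space is isometrisable if and only if it is proper, and every isometrisable action of $\Gamma$ on a Polish space admits a complete invariant metric.
  This strengthens the solution of Markov's problem on non-topologisable groups, and provides a discrete counterpart to a theorem of Bader and Gelander on simple groups over local fields.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An irrational rotation of the circle is an isometric action of $\bZ$ whose orbits accumulate on themselves.
Does every infinite group admit an isometric action, on some metric space, with a non-discrete orbit?

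The question arises from the work of Ben Yaacov and Melleray \cite{BM}, who call an action by homeomorphisms \emph{isometrisable} when it preserves a compatible metric.
Having characterised such actions on separable metrisable spaces, they ask whether on a Polish space the invariant metric can be taken complete.
They reduce this to the case of orbit closures, and give a counterexample, suggested by Rosendal, in which one orbit is deleted from an irrational rotation.
Any non-discrete orbit can be used in the same way.
Thus the answer is positive for all actions of a given countable group exactly when this group has the following property (Proposition~\ref{prp:Complete}).

\begin{dfn*}
  A group $G$ is \emph{isometrically discrete} if every orbit of every isometric action of $G$ on a metric space is discrete.
  Equivalently, the non-zero values of each left-invariant pseudometric on $G$ are bounded away from zero.
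\end{dfn*}

Infinite groups with this property must be hard to find.
A countable one is \emph{non-topologisable}, that is, it carries no non-discrete Hausdorff group topology.
The existence of infinite non-topologisable groups was a problem of Markov \cite{Mar}, which stood for more than thirty years before being solved by Shelah \cite{She}, under the continuum hypothesis, and by Olshanskii \cite{Ols80}, with a countable example.
Moreover, being isometrically discrete passes to subgroups and to quotients.
The closest earlier result is therefore the following.

\begin{thm*}[Klyachko, Olshanskii and Osin \cite{KOO}]
  There exists an infinite, finitely generated group such that no quotient of any of its subgroups is topologisable.
\end{thm*}

The proof exhibits an equation with coefficients which is satisfied by all elements but one.
Such an argument depends on the continuity of conjugation, and does not apply to a metric which is only left-invariant.
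In the other direction, Zelenyuk \cite{Zel} showed that every infinite group carries a non-discrete, zero-dimensional Hausdorff topology for which translations and inversion are continuous.

Among non-discrete groups, the analogous phenomenon is well understood.

\begin{thm*}[Bader and Gelander {\cite[Theorem~1.3]{BG}}]
  If a simple group over a local field acts continuously, equicontinuously and without fixed points on a uniform space, then all orbits are closed and all stabilisers are compact.
\end{thm*}

This rests on the Mautner phenomenon, which has no content for a discrete group.
For discrete groups, results in this spirit are available for special targets: the uniform Kazhdan groups of Osin and Sonkin \cite{OS} deal with Hilbert spaces.
To our knowledge, no infinite group was known for which one controls the actions on arbitrary metric spaces.
We prove that there are many.

\begin{thm*}
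  Let $G$ be a non-cyclic, torsion-free hyperbolic group.
  For every sufficiently large odd $n$, the group $G$ has an infinite simple quotient $\Gamma$, satisfying the law $g^n = 1$, with the following property.
  Whenever $\Gamma$ acts by isometries on a metric space, and $x$ is not fixed by $\Gamma$, there exists $r > 0$ such that
  \[
  \{g \in \Gamma : d(gx,x) < r\}
  \]
  has at most $n$ elements.
  In particular, $\Gamma$ is isometrically discrete.
\end{thm*}

The group $\Gamma$ satisfies the conclusion of the theorem of Bader and Gelander, and both questions studied in \cite{BM} have a simple answer for it.
An action without fixed points on a separable metrisable space is isometrisable if and only if it is proper, and every isometrisable action on a Polish space admits a complete invariant metric.

The proof makes two families of identities hold at once, for a finite generating tuple $S$.
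First, any two non-commuting elements generate a conjugate of $S$ by words of bounded length.
This is in the spirit of Olshanskii's Tarski monsters \cite{Ols91} and of \cite{OS}.
Second, \emph{every element $h$ is a word of bounded length in $S$ and $hSh^{-1}$}.
This is the new ingredient, and it takes the place of the Mautner phenomenon: it forces any two points of an orbit which are almost fixed by $S$ to be close to each other.

We impose these identities by iterating the small cancellation theorem of Delzant and Gromov \cite{DG}, in the form given by Coulon \cite{Cou}.
The scheme of the iteration is theirs, and the shape of our relators, long powers of one element separated by short words, is borrowed from \cite{Ols91}.
The main work is Proposition~\ref{prp:Relations}, which turns prescribed elements into bounded words in prescribed tuples, for arbitrarily many tuples simultaneously.

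\section{Bounded words and discrete orbits}

Given a tuple $u$ in a group, we write $\gen{u}_N$ for the set of products of at most $N$ entries of $u$ and their inverses.
Given a finite set or tuple $U$ of isometries, we write
\[
|U|_x = \max_{g \in U} d(gx,x), \qquad |U| = \inf_x |U|_x .
\]

\begin{prp}
  \label{prp:Criterion}
  Let $\Gamma$ be generated by a finite tuple $S$, and assume that for some $N$:
  \begin{enumerate}
  \item \label{i:Pair} whenever $u,v \in \Gamma$ do not commute, $\gen{u,v}_N$ contains a conjugate of $S$;
  \item \label{i:Conjugator} every $h \in \Gamma$ belongs to $\gen{S,hSh^{-1}}_N$.
  \end{enumerate}
  Let $\Gamma$ act by isometries on a pseudometric space, and let $O = \Gamma x$ be an orbit of non-zero diameter.
  Then $\mu = \inf_{y \in O} |S|_y$ is positive, and the elements moving $x$ by less than $\mu/N$ commute pairwise.
\end{prp}
\begin{proof}
  Let $y,y' \in O$, say $y = hy'$.
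  Then $|hSh^{-1}|_y = |S|_{y'}$, so by \ref{i:Conjugator}
  \[
  d(y,y') = d(hy,y) \leq N \max\bigl(|S|_y,|S|_{y'}\bigr).
  \]
  Assume that $|S|_{y_i} \to 0$ for some sequence $(y_i)$ in $O$.
  For $y \in O$ and $g \in \gen{S}_t$ we have $d(gy,y) \leq 2d(y,y_i) + t|S|_{y_i}$, and in the limit $d(gy,y) \leq 2N|S|_y$.
  This bound does not depend on $g$, so $O$ has diameter at most $2N|S|_y$.
  Taking $y = y_i$ we find that this diameter is zero, a contradiction.

  If two non-commuting elements move $x$ by less than $\mu/N$, then \ref{i:Pair} provides $g$ such that $|S|_{g^{-1}x} = |gSg^{-1}|_x < \mu$, which is impossible.
\end{proof}

It will therefore suffice to construct a group satisfying \ref{i:Pair} and \ref{i:Conjugator} whose abelian subgroups have order at most $n$.

\section{Admissible actions and their quotients}

Throughout this section and the next, $X$ stands for a proper geodesic hyperbolic space.
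An action on $X$ is \emph{geometric} if it is isometric, proper and cocompact.
The stable length of an isometry is $\|g\| = \lim d(g^jx,x)/j$.
Two geodesic lines \emph{overlap along length $l$} if they can be parametrised by arc length so as to be $\eta$-close on an interval of length $l$, where $\eta$ is as in the following statement.
Its last item is \cite[Theorem~1.4]{BF}, and the others are standard (see \cite{CDP,Cou}).

\begin{fct}
  \label{fct:Hyperbolic}
  There is a universal constant $\kappa \geq 1$ such that the following hold whenever $X$ is $\delta$-hyperbolic, $\delta>0$ and $\eta = \kappa\delta$.
  \begin{enumerate}
  \item \label{h:Thin} Geodesics $[x,y]$ and $[x,z]$ remain $\eta$-close up to time $(y \cdot z)_x$, the Gromov product.
    Two lines with the same endpoints can be parametrised so as to be $\eta$-close everywhere.
    If the $t$-neighbourhoods of two lines meet in a set of diameter greater than $l + 10(t+\eta)$, then the lines overlap along length $l$.
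  \item \label{h:Convex} An isometry which moves $x$ and $y$ by at most $t$ moves each point of $[x,y]$ by at most $t+\eta$.
  \item \label{h:Shift} If $g$ moves both ends of a geodesic $\gamma\colon [0,l] \to X$ by at most $t$, then for some $\tau$ with $|\tau| \leq t+\eta$ we have $d\bigl(g\gamma(s),\gamma(s+\tau)\bigr) \leq \eta$ whenever $3(t+\eta) \leq s \leq l - 3(t+\eta)$.
  \item \label{h:Axis} Let $\|g\| > 0$ and let $\gamma$ be an \emph{axis} of $g$, that is, a line from its repelling to its attracting fixed point.
    Then $d\bigl(g^j\gamma(s),\gamma(s+j\|g\|)\bigr) \leq \eta$ for all $j$ and $s$.
    If $\|g\| \geq \eta$, then $d(x,\gamma) \leq d(gx,x)$ for all $x$.
  \item \label{h:Finite} A finite group of isometries moves some point by at most $\eta$.
  \item \label{h:Local} For every $C$ there is $C' = C'(C,\delta)$ with the following property.
    If $d(y_i,y_{i+1}) \geq C'$ and $(y_{i-1} \cdot y_{i+1})_{y_i} \leq C$ for all $i \in \bZ$, then there are a line $\Lambda$ and an increasing sequence $(t_i)$ with $d\bigl(y_i,\Lambda(t_i)\bigr) \leq C+\eta$.
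  \item \label{h:Joint} If $U$ is a finite set of isometries, then $\|g\| \geq |U| - \eta$ for some $g \in U \cup U^2$.
  \end{enumerate}
\end{fct}

Let $G$ act geometrically on $X$.
Then the stable lengths of elements of infinite order have a positive lower bound.
For each $k$ and $t$, the $k$-tuples $u$ with $|u| \leq t$ form finitely many conjugacy classes, and the centraliser of $u$ acts coboundedly on $\{x : |u|_x \leq t\}$.

Assume in addition that every virtually cyclic subgroup of $G$, finite or infinite, is cyclic.
Then the centraliser $C(g)$ of any $g \neq 1$ is cyclic.
Indeed, it is virtually cyclic if $g$ has infinite order; otherwise it contains no element of infinite order, and is therefore finite.
Thus $C(g)$ is the unique maximal cyclic subgroup containing $g$, and distinct maximal cyclic subgroups intersect trivially.
They are also self-normalising, since soluble subgroups of $G$ are virtually cyclic.
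We shall use all this without further comment.

\begin{lem}
  \label{lem:Margulis}
  Let $G$ act geometrically on a $\delta$-hyperbolic space $X$, with all virtually cyclic subgroups cyclic, and let $\eta = \kappa\delta$.
  Assume that $\{x : |u,v|_x \leq 6\eta\}$ has diameter at most $D$ for all non-commuting $u,v \in G$.
  Then for all such $u,v$ and all $t$, the set $\{x : |u,v|_x \leq t\}$ has diameter at most $D + 20(t+\eta)$.
\end{lem}
\begin{proof}
  Assume that $u$ and $v$ move both ends of a geodesic $\gamma\colon [0,l] \to X$ by at most $t$, where $l > D + 20(t+\eta)$.
  Let $w$ be their commutator.
  Each of $w$, $uwu^{-1}$ and $vwv^{-1}$ is a word of length at most $6$ in which $u$ and $v$ have exponent sum zero.
  By Fact~\ref{fct:Hyperbolic}\ref{h:Shift}, it moves $\gamma(s)$ by at most $6\eta$ for $10(t+\eta) \leq s \leq l - 10(t+\eta)$.
  Hence these three elements commute.
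  It follows that $u$ and $v$ normalise $C(w)$, so they belong to this cyclic group, a contradiction.
\end{proof}

We now recall the small cancellation theorem.
Let $G$ act geometrically on a $\delta$-hyperbolic space $X$, and let $R$ be a finite union of conjugacy classes of elements of infinite order.
For $r \in R$, let $Y_r$ be the $10\delta$-neighbourhood of the union of the axes of $r$, and let $Y_r^{+}$ be the $5\delta$-neighbourhood of $Y_r$.
Put
\[
\Delta(R) = \sup\bigl\{\operatorname{diam}(Y_r^{+} \cap Y_{r'}^{+}) : r,r' \in R,\ \gen{r} \neq \gen{r'}\bigr\}, \qquad T(R) = \inf_{r \in R} \|r\|.
\]
The \emph{cone-off} $\dot X$ of radius $\rho$ is obtained by attaching to $X$, for each subgroup $\gen{r}$, a hyperbolic cone of radius $\rho$ over $Y_r$.
The group $G$ acts on it by isometries.
Let $K$ be the subgroup generated by $R$, and let $\bar G = G/K$ and $\bar X = \dot X/K$, with the quotient metric.

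The \emph{depth} of a point $x \in \dot X$, or of its image $\bar x \in \bar X$, is the distance from $x$ to $X$.
We need the following elementary properties of the cone-off \cite[Section~5]{Cou}.
Cones are bounded, depths are at most $\rho$, and apices have depth $\rho$.
If $x$ has depth $t > 0$, then the open ball of radius $t$ around $x$ lies in the cone containing $x$.
Finally, for $x,y \in X$ we have $d_{\dot X}(x,y) \leq d_X(x,y)$, and
\begin{equation}
  \label{eq:Cone}
  d_X(x,y) \leq \pi \sinh\bigl(d_{\dot X}(x,y)/2\bigr) \qquad \text{whenever } d_{\dot X}(x,y) < 2\rho .
\end{equation}

\begin{fct}[{\cite[Theorem~6.11 and Proposition~3.15]{Cou}}, after \cite{DG}; see also {\cite[Theorem~4.12]{CSW}}]
  \label{fct:SC}
  There are universal positive constants $\delta_0$, $\delta_1$, $\Delta_0$ and $\rho_0$ such that the following hold whenever $\rho \geq \rho_0$, $\delta \leq \delta_0$, $\Delta(R) \leq \Delta_0$ and $T(R) \geq 10\pi\sinh\rho$.
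  \begin{enumerate}
  \item The space $\bar X$ is proper, geodesic and $\delta_1$-hyperbolic, and $\bar G$ acts on it geometrically.
  \item \label{sc:Kernel} If $x \in \dot X$ is at distance $t$ from the set of apices, then every non-trivial element of $K$ moves $x$ by at least $\min(2t,\rho/5)$.
  \end{enumerate}
\end{fct}

\begin{ntn}
  We may assume that $\delta_1 \geq 1$.
  From now on we fix the universal constants
  \[
  \eta = \kappa\delta_1, \qquad B = \pi\sinh(12\eta), \qquad D = 100B, \qquad \rho = \max(\rho_0,100D).
  \]
  Two parameters remain to be chosen: a scaling factor $0 < \lambda \leq 1/2$ and an odd integer $n$.
  We put $\varepsilon = \lambda/(2B)$, and write $\lambda X$ for the space $X$ with its metric multiplied by $\lambda$.
\end{ntn}

\begin{dfn}
  \label{dfn:Admissible}
  A geometric action of $G$ on a $\delta_1$-hyperbolic space $X$ is \emph{admissible} if:
  \begin{enumerate}
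  \item \label{a:Cyclic} every virtually cyclic subgroup of $G$ is cyclic, and is infinite or of order dividing $n$;
  \item \label{a:Margulis} for all non-commuting $u,v \in G$, the set $\{x : |u,v|_x \leq 6\eta\}$ has diameter at most $D$;
  \item \label{a:Length} every element of infinite order has stable length at least $\varepsilon$.
  \end{enumerate}
  Given such an action, let $R_0$ be the set of all $g^n$, where $g$ generates a maximal cyclic subgroup and $0 < \|g\| \leq 1$.
  A set $R \supseteq R_0$ is \emph{suitable} if it satisfies the hypotheses of Fact~\ref{fct:SC} in the $\lambda\delta_1$-hyperbolic space $\lambda X$, and $\gen{r}$ has index $1$ or $n$ in $C(r)$ for each $r \in R$.
\end{dfn}

When $R$ is suitable, $\dot X$ and $\bar X$ are always formed from $\lambda X$.

\begin{lem}
  \label{lem:Lift}
  Let $G \curvearrowright X$ be admissible, let $R$ be suitable, and let $x \in \dot X$.
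  \begin{enumerate}
  \item \label{l:Deep} Assume that $x$ has depth $t > 0$.
    The elements of $G$ which move $x$ by less than $t$ lie in an infinite cyclic group, and those of $\bar G$ which move $\bar x$ by less than $t$ lie in a cyclic group of order dividing $n$.
  \item \label{l:Shallow} Assume that $x$ has depth at most $\rho/2$.
    Each $\bar g \in \bar G$ which moves $\bar x$ by less than $\rho/10$ has a unique preimage $g$ which moves $x$ by less than $\rho/10$, called its \emph{lift at $x$}, and $d(gx,x) = d(\bar g\bar x,\bar x)$.
    If two elements move $\bar x$ by less than $\rho/20$, then the lift of their product is the product of their lifts.
  \end{enumerate}
\end{lem}
\begin{proof}
  The distance $d(\bar g\bar x,\bar x)$ is the infimum of $d(gx,x)$ over the preimages $g$ of $\bar g$.
  In \ref{l:Deep}, let $x$ lie in the cone associated with $\gen{r}$.
  An element which moves $x$ by less than $t$ preserves this cone, so it normalises $\gen{r}$ and lies in $C(r)$.
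  The image of $C(r)$ in $\bar G$ is a quotient of $C(r)/\gen{r}$.
  In \ref{l:Shallow}, uniqueness follows from Fact~\ref{fct:SC}\ref{sc:Kernel}, and the rest follows from uniqueness.
\end{proof}

By \eqref{eq:Cone}, if $x \in X$ and $\bar g$ moves $\bar x$ by at most $24\eta$, then its lift at $x$ moves $x$ by at most $B/\lambda$ in the original metric of $X$.

The next statement is a variant of the induction step of \cite{DG,Cou}.
We prove it because our sets of relators are larger than theirs.

\begin{prp}
  \label{prp:Quotient}
  If $G \curvearrowright X$ is admissible and $R$ is suitable, then $\bar G \curvearrowright \bar X$ is admissible.
\end{prp}
\begin{proof}
  By Fact~\ref{fct:SC}, it remains to check the three conditions of Definition~\ref{dfn:Admissible}.

  Let $F \leq \bar G$ be finite, and let $|F|_{\bar x} \leq \eta$.
  If $\bar x$ has depth greater than $\eta$ then Lemma~\ref{lem:Lift}\ref{l:Deep} applies, and otherwise $F$ lifts isomorphically to $G$.
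  Either way, $F$ is cyclic of order dividing $n$.
  As $n$ is odd, every infinite virtually cyclic subgroup of $\bar G$ has the form $F \rtimes \gen{\bar g}$ with $F$ finite, and we must show that $F$ is trivial.

  Assume not, and let $\bar x$ be as above.
  The set $\bigcup_{j \geq 0} \bar g^j[\bar x,\bar g\bar x]$ is an unbounded path, whose points $F$ moves by at most $2\eta$.
  None of them has depth exactly $3\eta$, since at such a point $F$ would lift into an infinite cyclic group.
  Hence the depth is either always greater or always smaller than $3\eta$.
  Choose a sequence $(x_i)$ in $\dot X$, with $d(x_i,x_{i+1}) < 1$, which projects onto an unbounded subset of this path.
  In the first case all the $x_i$ would lie in one cone, which is bounded.
  In the second case, the lifts of an element $1 \neq \bar f \in F$ at the points $x_i$ all agree, by uniqueness.
  By \eqref{eq:Cone}, this common lift has bounded displacement on an unbounded subset of $X$, so its centraliser is infinite.
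  This is impossible for a non-trivial element of finite order of $G$, and \ref{a:Cyclic} is proved.

  Assume next that \ref{a:Margulis} fails for $\bar u,\bar v$.
  These elements then move two points at distance exactly $D$ by at most $7\eta$.
  Both points have depth at most $7\eta$, by Lemma~\ref{lem:Lift}\ref{l:Deep}.
  We may therefore find $x,y \in X$, whose images $\bar u$ and $\bar v$ move by at most $23\eta$, with $D - 16\eta \leq d_{\dot X}(x,y) \leq 2D$.
  The lifts $u,v$ at $x$ move $y$ by less than $\rho/10$, so they are also the lifts at $y$.
  They do not commute, and they move $x$ and $y$ by at most $B/\lambda$ in $X$.
  Lemma~\ref{lem:Margulis} gives
  \[
  D - 16\eta \leq \lambda\, d_X(x,y) \leq \lambda D + 20B + 20\lambda\eta \leq D/2 + 20B + 10\eta,
  \]
  contradicting the choice of $D$.

  Finally, assume that $\bar g$ has infinite order and $\|\bar g\| < \varepsilon$.
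  Let $j = \lfloor 1/\|\bar g\| \rfloor$, so that $j > B/\lambda$.
  The elements $\bar g,\ldots,\bar g^j$ move a point on an axis of $\bar g$ by at most $2\eta$, and this point has depth at most $2\eta$.
  So they move the image of some $x \in X$ by at most $8\eta$.
  If $g$ is the lift of $\bar g$ at $x$, then $g^j$ is the lift of $\bar g^j$, whence $j\|g\| \leq B/\lambda$ and $\|g\| < 1$.
  But then $g^n$ is a power of an element of $R_0$, and $\bar g$ has finite order, a contradiction.
\end{proof}

\section{Prescribed relations and the construction of the group}

We call a tuple \emph{non-commutative} if two of its entries do not commute.

\begin{dfn}
  Let $G \curvearrowright X$ be admissible.
  A \emph{$(k,L)$-request} is a quadruple $(u,a,z,x)$, where $u \in G^k$ is non-commutative, $a,z \in G$ and $x \in X$, such that $\|a\| \geq \eta$ and $|u,a,z|_x \leq L$.
\end{dfn}

We wish to make $z$ a short word in $u$ and $a$.
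In the following statement the number of requests is arbitrary, and the constants do not depend on the group.

\begin{prp}
  \label{prp:Relations}
  Fix $k$ and $L$.
  For every sufficiently small $\lambda$ there exists $N_1$ such that the following holds for all odd $n \geq 10\pi\sinh(\rho)/(\lambda\varepsilon)$.

  Let $G \curvearrowright X$ be admissible, and let $\cT$ be a finite set of $(k,L)$-requests in which each conjugacy class of $k$-tuples $u$ occurs at most $k$ times.
  Then there is a suitable set $R$ such that $\bar z \in \gen{\bar u,\bar a}_{N_1}$ in $\bar G$ for every $(u,a,z,x) \in \cT$.
\end{prp}
\begin{proof}
  In this proof, the constants implied by $O(\cdot)$ depend only on $k$ and $L$.
  We associate one relator with each request.
  The difficulty is that different requests may give rise to almost identical relators.
  We shall show that each request resembles only boundedly many others, and distinguish those by a code.

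  \medskip\noindent\emph{Step 1: connectors.}
  Let $\tau = (u,a,z,x) \in \cT$ and $E = C(a)$.
  Since $E$ is cyclic, some entry $u_*$ of $u$ lies outside $E$.
  Put $\hat g = g$ if $g \notin E$ and $\hat g = gu_*$ otherwise.
  The \emph{connectors} of $\tau$ are $c_0 = \widehat{z^{-1}}$ and $c_j = \hat u_j$ for $1 \leq j \leq k$.
  They lie outside $E$ and move $x$ by at most $2L$.
  The tuple $(c_1,\ldots,c_k)$ leaves at most $k2^k$ possibilities for $u$.

  If $c$ is a connector or the inverse of one, we claim that
  \begin{equation}
    \label{eq:Turn}
    d(ecfx,x) \geq d(ex,x) + d(fx,x) - O(1) \qquad \text{for all } e,f \in E .
  \end{equation}
  Indeed, by Fact~\ref{fct:Hyperbolic}\ref{h:Convex}, the element $a$ moves the points of $[x,e^{-1}x]$ by at most $L+\eta$, and $cac^{-1}$ moves those of $[x,cfx]$ by at most $5L+\eta$.
  These two elements do not commute, since $c \notin E$.
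  By Lemma~\ref{lem:Margulis} the two geodesics remain $\eta$-close only for a time $O(1)$.
  Thus $(e^{-1}x \cdot cfx)_x = O(1)$, which gives \eqref{eq:Turn}.

  \medskip\noindent\emph{Step 2: colours.}
  We use primes for the objects attached to a second request $\tau'$.
  Write $\tau' \prec \tau$ if there is $\theta \in G$ such that
  \[
  \theta E'\theta^{-1} = E \qquad \text{and} \qquad \theta c'_j\theta^{-1} \in \bigcup_{i=0}^k Ec_i^{\pm1}E \quad \text{for } 1 \leq j \leq k .
  \]
  Given $\tau$, we claim that there are $O(\lambda^{-2k})$ requests $\tau' \prec \tau$ in $\cT$.

  It suffices to count the tuples $(c'_1,\ldots,c'_k)$ up to conjugacy, so we may assume that $\theta = 1$.
  Then $a$ and $a'$ have a common axis, up to orientation, and both $x$ and $x'$ lie within $L$ of it.
  Conjugating $\tau'$ by a power of $a$, we may assume that $d(x,x') = O(1)$, and hence that $d(c'_jx,x) = O(1)$.
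  If $c'_j = ec_i^{\pm1}f$ with $e,f \in E$, then \eqref{eq:Turn} shows that $\|e\|$ and $\|f\|$ are $O(1)$.
  A generator of $E$ has stable length at least $\varepsilon$, so there are $O(\lambda^{-2})$ possibilities for $c'_j$, and the claim follows.

  Say that distinct requests \emph{conflict} if $\tau' \prec \tau$ and $\tau \prec \tau'$.
  By the claim, we can colour $\cT$ with colours $0,\ldots,Q-1$ so that conflicting requests receive different colours, where $Q = O(\lambda^{-2k})$ depends only on $k$, $L$ and $\lambda$.

  \medskip\noindent\emph{Step 3: a code.}
  Let $m = \lceil 10\pi\sinh(\rho)/\lambda \rceil$, and let $b \geq 2k$ be least such that $2^b \geq Qm$.
  Thus $b = O(\log 1/\lambda)$.
  For $0 \leq \nu < 2^b$, let $\beta(\nu)$ be the word consisting of the letters $3$ and $4$, followed by the $b$ binary digits of $\nu$, written with the letters $1$ and $2$.
  With the colour $q$ we associate the sequence $(\alpha_i)_{i \in \bZ}$, of period $M = m(b+2)$, obtained by repeating
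  \[
  \beta(qm)\,\beta(qm+1)\cdots\beta(qm+m-1).
  \]
  Any $2b+4$ consecutive letters contain a whole block $\beta(\nu)$.
  The pattern $34$ occurs only at the start of a block, and $43$ never occurs.
  Consequently, $2b+4$ consecutive letters, read in either direction, determine the colour, the direction, and their own position modulo $M$.

  \medskip\noindent\emph{Step 4: relators.}
  Let $P$ be a large integer, depending only on $k$ and $L$; none of the bounds $O(1)$ below depends on it.
  Let $\tau \in \cT$, and let $(\alpha_i)$ be the sequence associated with its colour.
  Let $p_i$ be the least positive integer such that $d(a^{p_i}x,x) \geq \alpha_iP$.
  Then $p_i \leq 5P$ and $d(a^{p_i}x,x) \leq \alpha_iP + L$.

  Define a sequence $(g_i)_{i \in \bZ}$ of period $M$ by setting $g_0 = c_0$ and letting $g_1,\ldots,g_{M-1}$ run cyclically through $c_1,\ldots,c_k$.
  Any $2k+1$ consecutive terms include all of $c_1,\ldots,c_k$.
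  Define $(w_i)_{i \in \bZ}$, and the relator $r = r_\tau$, by
  \[
  w_0 = 1, \qquad w_{i+1} = w_ia^{p_i}g_i, \qquad r = w_M = a^{p_0}g_0\,a^{p_1}g_1\cdots a^{p_{M-1}}g_{M-1}.
  \]
  Then $w_{i+M} = rw_i$.
  As a word in $u$, $a$ and $z$, the relator involves $z$ exactly once.
  Hence the relation $r = 1$ places $z$ in $\gen{u,a}_{N_1}$, where $N_1 = M(5P+2)$.

  Let $y_i = w_ix$.
  We have $d(y_i,y_{i+1}) = \alpha_iP + O(1)$, and $(y_{i-1} \cdot y_{i+1})_{y_i} = O(1)$ by \eqref{eq:Turn}.
  For $P$ large, Fact~\ref{fct:Hyperbolic}\ref{h:Local} provides a line $\Lambda$ and an increasing sequence $(t_i)$ with
  \[
  d\bigl(y_i,\Lambda(t_i)\bigr) = O(1), \qquad t_{i+1} - t_i = \alpha_iP + O(1) \in [P/2,5P].
  \]
  Since $r^jx = y_{jM}$, we have $\|r\| \geq MP/2 \geq m$, and $\Lambda$ is an axis of $r$.

  We call the $t_i$ \emph{break points}.
  We call $[t_i,t_{i+1}]$ a \emph{stretch}, whose \emph{letter} is $\alpha_i$ and whose \emph{group} is $E_i = w_iEw_i^{-1}$.
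  Since $g_i \notin E$, we have $E_i \cap E_{i+1} = \{1\}$.
  The element $w_iaw_i^{-1} \in E_i$ moves $y_i$ and $y_{i+1}$ by at most $5L$, so it moves $\Lambda(t)$ by $O(1)$ for all $t$ in the stretch.
  Likewise, an element with $0 < \|g\| \leq 1$ moves the points of its axis by $O(1)$.
  By Lemma~\ref{lem:Margulis}, there is therefore a constant $C = O(1)$ with the following property: two elements of these kinds, or their conjugates, commute as soon as the corresponding stretches or axes are $\eta$-close on an interval of length $C$.
  We take $P$ large compared with $C$.

  \medskip\noindent\emph{Step 5: overlaps.}
  Let $\tau,\tau' \in \cT$ and $h \in G$, and assume that $\Lambda$ and $h\Lambda'$ overlap along length $5P(2b+7)$.
  We claim that $\tau = \tau'$ and $h \in \gen{r}$.

  Reparametrise $h\Lambda'$, possibly reversing it, so that it is $\eta$-close to $\Lambda$ on an interval $J$ of this length.
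  Its stretches carry the groups $hE'_jh^{-1}$.
  If a stretch of $\Lambda$ and a stretch of $h\Lambda'$ share a subinterval of $J$ of length $C$, then their groups are equal.
  Since adjacent stretches of one line have different groups, every break point of either line which lies in $J$, at least $C$ away from its ends, is within $C$ of a break point of the other line.
  As $P$ is large compared with $C$, this matches at least $2b+4$ consecutive stretches of $\Lambda$ with consecutive stretches of $h\Lambda'$, say the $i$th with the $j(i)$th.
  Matched stretches have the same group.
  Their lengths differ by at most $2C$, so they also have the same letter.
  By Step~3, the requests $\tau$ and $\tau'$ have the same colour, and $j(i) = i + sM$ for some fixed $s \in \bZ$.

  For each matched $i$, the element $\theta_i = w_i^{-1}hw'_{j(i)}$ conjugates $E'$ onto $E$.
  Since $E$ is self-normalising, all the $\theta_i$ lie in one coset $E\theta$.
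  When $i+1$ is matched as well, we have
  \[
  \theta_i\,(a')^{p'_{j(i)}}g'_{j(i)}\,\theta_{i+1}^{-1} = w_i^{-1}w_{i+1} = a^{p_i}g_i,
  \]
  so $\theta g'_{j(i)}\theta^{-1} \in Eg_iE$.
  This holds for at least $2k+1$ consecutive values of $i$, so both $\tau' \prec \tau$ and $\tau \prec \tau'$.
  Having the same colour, the two requests are equal.
  Now $E_i = hE_{i+sM}h^{-1}$ means that $hr^s$ normalises $E_i$, and hence belongs to it.
  This holds for two consecutive values of $i$, so $hr^s = 1$, as claimed.

  In particular $C(r) = \gen{r}$, since an element of $C(r)$ sends $\Lambda$ to a line with the same endpoints.

  Next, let $g$ generate a maximal cyclic subgroup, with $0 < \|g\| \leq 1$.
  An axis of $g$ cannot overlap $h\Lambda$ along length $15P$, for $g$ would then belong to the groups of two adjacent stretches.
  If it overlaps an axis of another such element $g'$ along length $C$, then $\gen{g} = \gen{g'}$.

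  \medskip\noindent\emph{Step 6: conclusion.}
  Let $R$ consist of $R_0$ and of all conjugates of the relators $r_\tau$.
  It is a finite union of conjugacy classes, and each of its elements generates a subgroup of index $1$ or $n$ in its centraliser.
  By Step~5 and Fact~\ref{fct:Hyperbolic}\ref{h:Thin}, in the space $\lambda X$ we have
  \[
  \Delta(R) = O(\lambda b) = O(\lambda\log 1/\lambda), \qquad T(R) \geq \lambda\min(m,n\varepsilon) \geq 10\pi\sinh\rho .
  \]
  For $\lambda$ small enough, in terms of $k$ and $L$ only, we obtain $\Delta(R) \leq \Delta_0$ and $\lambda\delta_1 \leq \delta_0$.
  Then $R$ is suitable.
\end{proof}

\begin{thm}
  \label{thm:Group}
  Let $G$ be a non-cyclic, torsion-free hyperbolic group, generated by a finite tuple $S$.
  There exists $N$ such that for every sufficiently large odd $n$, the group $G$ has an infinite simple quotient $\Gamma$ in which:
  \begin{enumerate}
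  \item \label{t:Pair} whenever $u$ and $v$ do not commute, $\gen{u,v}_N$ contains a conjugate of $S$;
  \item \label{t:Conjugator} every element $h$ belongs to $\gen{S,hSh^{-1}}_N$;
  \item \label{t:Monster} every proper subgroup is cyclic, of order dividing $n$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $G_0 = G$.
  Its Cayley graph with respect to $S$ is $\delta'$-hyperbolic for some $\delta'>0$.
  It satisfies the hypothesis of Lemma~\ref{lem:Margulis} with some constant $D'$, because only finitely many conjugacy classes of pairs are involved, and each such pair has trivial centraliser.
  Let $X_0$ be this graph, rescaled by a small factor $\sigma \leq 1$.
  By the lemma, the sets in Definition~\ref{dfn:Admissible}\ref{a:Margulis} have diameter at most $\sigma D' + 120\eta + 20\sigma\kappa\delta'$.
  We choose $\sigma$ so that this is at most $D$, and so that $X_0$ is $\delta_1$-hyperbolic.

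  Let $k$ be twice the length of $S$, and let $L = 7\rho$.
  Choose $\lambda$ small enough for Proposition~\ref{prp:Relations}, and also so that non-trivial elements of $G_0$ have stable length at least $\varepsilon$ in $X_0$.
  Let $N_1$ and $n$ be as in that proposition, and fix an even integer $N_2 > 4B\eta/\lambda$.
  The action $G_0 \curvearrowright X_0$ is admissible.

  \medskip\noindent\emph{The induction.}
  We construct admissible actions $G_j \curvearrowright X_j$ of successive non-abelian quotients of $G$, with base points $o_j$, such that $|S|_{o_j} \leq 1$ and every point of $X_j$ lies within $3\rho$ of $G_jo_j$.
  For $o_0$ we take the identity vertex.
  Note that the centraliser of $S$ in $G_j$ is trivial.

  Call a tuple of length $k$, in any quotient of $G$, \emph{special} if each of its two halves is a conjugate of $S$.
  Call $u \in G_j^k$ \emph{ripe} if it is non-commutative and
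  \[
  |u| \leq 2\eta < \bigl|\gen{u}_{N_2}\bigr| .
  \]
  Choose a representative $u$ in each of the finitely many conjugacy classes of ripe tuples, taking it of the form $(S,hSh^{-1})$ if the class is special.
  Let $i \leq N_2$ be least such that $|\gen{u}_i| > 2\eta$.
  Then $i \geq 2$, so $|\gen{u}_i| \leq 2|\gen{u}_{i-1}| \leq 4\eta$, and $\gen{u}_i$ moves some point $x$ by at most $5\eta$.
  By Fact~\ref{fct:Hyperbolic}\ref{h:Joint} there is $a \in \gen{u}_{2i}$ with $\|a\| \geq \eta$, and it moves $x$ by at most $10\eta$.
  We make the following requests.
  \begin{itemize}
  \item Choose $g$ with $d(go_j,x) \leq 3\rho$, and request $(u,a,gsg^{-1},x)$ for each entry $s$ of $S$.
    The element $gsg^{-1}$ moves $x$ by at most $6\rho+1 \leq L$.
  \item If $u = (S,hSh^{-1})$, request also $(u,a,h,x)$.
    Lemma~\ref{lem:Margulis}, applied to each half of $u$, shows that $o_j$ and $ho_j$ lie within $D + 120\eta \leq 2D$ of $x$.
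    Hence $h$ moves $x$ by at most $4D \leq L$.
  \end{itemize}
  Let $R$ be given by Proposition~\ref{prp:Relations}.
  Put $G_{j+1} = \bar G_j$ and $X_{j+1} = \bar X_j$, and let $o_{j+1}$ be the image of $o_j$.
  The new action is admissible by Proposition~\ref{prp:Quotient}.
  The map $X_j \to X_{j+1}$ is equivariant and $\lambda$-Lipschitz, and depths are at most $\rho$, so the conditions on the base point persist.
  A non-trivial commutator of two entries of $S$ moves $o_j$ by less than $\rho/5$, so it survives in $G_{j+1}$ by Fact~\ref{fct:SC}\ref{sc:Kernel}.
  This completes the induction.
  In $G_{j+1}$, each requested element belongs to $\gen{u}_N$, where $N = 2N_1N_2$.

  Let $\Gamma$ be the direct limit of the groups $G_j$.
  Any finitely many relations which hold in $\Gamma$ hold in some $G_j$.
  It follows that $\Gamma$ has trivial centre.
  It also follows that $\Gamma$ is infinite, since otherwise it would be equal to some $G_j$, which would then be cyclic.

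  \medskip\noindent\emph{Every tuple is treated.}
  We claim that every non-commutative tuple in $\Gamma^k$ is the image of a ripe tuple in some $G_j$, which may be taken special if the given tuple is.
  In the latter case we only consider special preimages below.

  The displacement at $o_j$ of any element of $G$ tends to zero.
  So there is a least $j$ for which the given tuple has a preimage $u \in G_j^k$ with $|u| \leq 2\eta$.
  This $u$ is non-commutative, and we show that it is ripe.
  If $j = 0$, this follows from $N_2\varepsilon > 2\eta$.

  Let $j > 0$, and assume that $|\gen{u}_{N_2}| \leq 2\eta$.
  Then $\gen{u}_{N_2}$ moves some point by at most $3\eta$, and by Lemma~\ref{lem:Lift}\ref{l:Deep} this point has depth at most $3\eta$.
  Hence $\gen{u}_{N_2}$ moves the image $\bar x$ of some $x \in X_{j-1}$ by at most $11\eta$.
  Let $\tilde u$ be the lift of $u$ at $x$.
  By Lemma~\ref{lem:Lift}\ref{l:Shallow} and induction on word length, all elements of $\gen{\tilde u}_{N_2}$ are lifts at $x$, so
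  \begin{equation}
    \label{eq:Small}
    \bigl|\gen{\tilde u}_{N_2}\bigr|_x \leq B/\lambda \qquad \text{in } X_{j-1}.
  \end{equation}
  If $u$ is special, then so is $\tilde u$.
  Indeed, let $\bar gS\bar g^{-1}$ be one of the halves of $u$.
  Lemma~\ref{lem:Margulis} gives $d(\bar go_j,\bar x) \leq D + 240\eta < 2D$, so $\bar g$ has a preimage $g$ such that $go_{j-1}$ lies within $2D$ of $x$ in the cone-off.
  Then $gSg^{-1}$ moves $x$ there by at most $4D+1 < \rho/10$, and it is the lift of $\bar gS\bar g^{-1}$ at $x$.

  By minimality of $j$ we have $|\tilde u| > 2\eta$.
  By Fact~\ref{fct:Hyperbolic}\ref{h:Joint}, some $f \in \gen{\tilde u}_2$ satisfies $\|f\| \geq \eta$.
  Then $f^{N_2/2}$ moves $x$ by at least $N_2\eta/2 > B/\lambda$, which contradicts \eqref{eq:Small} and proves the claim.

  \medskip\noindent\emph{Properties of the limit.}
  Applying the claim to $(u,v,1,\ldots,1)$, we obtain \ref{t:Pair} from the requests of the first kind.
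  Applying it to $(S,hSh^{-1})$, we find that this tuple is conjugate in $\Gamma$ to the image of one of the chosen representatives $(S,h_1Sh_1^{-1})$.
  As $\Gamma$ has trivial centre, the conjugating element is trivial and $h_1$ maps to $h$.
  The request of the second kind now gives \ref{t:Conjugator}.

  Every element of $G$ eventually has stable length less than $\varepsilon$, and therefore order dividing $n$.
  A finitely generated abelian subgroup of $\Gamma$ is the image of an abelian subgroup of some $G_j$, so it is cyclic.
  Hence all abelian subgroups of $\Gamma$ are cyclic, of order dividing $n$.
  By \ref{t:Pair} the only non-abelian subgroup is $\Gamma$ itself, whence \ref{t:Monster}.
  Finally, a proper normal subgroup is finite, so its centraliser has finite index and is equal to $\Gamma$.
  Since the centre is trivial, $\Gamma$ is simple.
\end{proof}

The theorem stated in the introduction follows at once from Theorem~\ref{thm:Group} and Proposition~\ref{prp:Criterion}.

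\section{Complete metrics and proper actions}

We now return to the setting of \cite{BM}.
An action on a space $Z$ is \emph{topologically equicontinuous} if for all $x,y \in Z$ and every open $V \ni y$ there are open sets $W \ni x$ and $y \in U \subseteq V$ such that every translate of $W$ which meets $U$ is contained in $V$.
We use the following results.

\begin{fct}[{\cite[Sections~1 and~3]{BM}}]
  \label{fct:BM}
  Let $G$ act by homeomorphisms on a separable metrisable space $Z$.
  \begin{enumerate}
  \item \label{bm:Equi} If the action is topologically equicontinuous, then its restriction to each orbit closure is minimal and isometrisable.
  \item \label{bm:Minimal} If the action is minimal and one compatible invariant metric is complete, then all of them are.
  \item \label{bm:Complete} If $Z$ is Polish, the action is isometrisable, and each orbit closure admits a complete compatible invariant metric, then so does $Z$.
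  \end{enumerate}
\end{fct}

\begin{prp}
  \label{prp:Complete}
  For a countable group $G$, the following conditions are equivalent.
  \begin{enumerate}
  \item \label{c:Discrete} $G$ is isometrically discrete.
  \item \label{c:Equi} Every topologically equicontinuous action of $G$ on a separable metrisable space has closed, discrete orbits.
  \item \label{c:Complete} Every isometrisable action of $G$ on a Polish space admits a complete compatible invariant metric.
  \end{enumerate}
\end{prp}
\begin{proof}
  A discrete orbit of an isometric action is uniformly discrete, hence complete and closed.
  Thus \ref{c:Discrete} implies the other two conditions, by items \ref{bm:Equi} and \ref{bm:Complete} of Fact~\ref{fct:BM}.
  Isometric actions are topologically equicontinuous, so \ref{c:Equi}, applied to a single orbit, implies \ref{c:Discrete}.

  For the remaining implication we repeat Rosendal's argument from \cite{BM}.
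  Let $O$ be a non-discrete orbit of an isometric action, and let $Y$ be its completion.
  Then $Y$ is a perfect Polish space on which $G$ acts minimally, and $Y \smallsetminus O$ is a dense, invariant $G_\delta$ subset.
  The induced metric on this subset is not complete, so \ref{c:Complete} fails by Fact~\ref{fct:BM}\ref{bm:Minimal}.
\end{proof}

\begin{rmk}
  Isometric discreteness clearly passes to quotients.
  It also passes to subgroups: a left-invariant pseudometric on a subgroup, truncated at $1$, extends to the whole group by placing distinct cosets at distance $1$.
  A countable Hausdorff topological group carries a continuous left-invariant metric, which is not discrete if the topology is not.
  This justifies the comparison with \cite{KOO} made in the introduction.
  On the other hand, property \ref{t:Monster} of Theorem~\ref{thm:Group} would not suffice by itself, since there are topologisable Tarski monsters of finite exponent \cite{KOO}.
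\end{rmk}

An action of a discrete group is \emph{proper}, in the sense of Palais \cite{Pal}, if every point has a neighbourhood $U$ such that each point of the space has a neighbourhood $V$ with $\{g : gU \cap V \neq \varnothing\}$ finite.
An action on a uniform space is \emph{equicontinuous} if there is a basis of invariant entourages.

\begin{cor}
  Let $\Gamma$ be as in Theorem~\ref{thm:Group}.
  \begin{enumerate}
  \item \label{k:Complete} Every isometrisable action of $\Gamma$ on a Polish space admits a complete compatible invariant metric.
  \item \label{k:Uniform} Every equicontinuous action of $\Gamma$ without fixed points on a Hausdorff uniform space is proper.
    In particular, its orbits are closed and its stabilisers are finite.
  \item \label{k:Proper} An action of $\Gamma$ without fixed points on a separable metrisable space is isometrisable if, and only if, it is proper.
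  \item \label{k:Ergodic} Every ergodic non-singular action of $\Gamma$ on an atomless standard probability space $\Omega$ is \emph{metrically ergodic}: any measurable equivariant map from $\Omega$ to a separable metric space, on which $\Gamma$ acts by isometries, is essentially constant.
  \end{enumerate}
\end{cor}
\begin{proof}
  Item \ref{k:Complete} follows from Proposition~\ref{prp:Complete}.

  For \ref{k:Uniform}, the uniformity is generated by invariant pseudometrics.
  Given $x$, choose one of them, say $d$, for which $\Gamma x$ has non-zero diameter.
  By Proposition~\ref{prp:Criterion} there is $r > 0$ such that at most $n$ elements move $x$ by less than $4r$.
  Let $U$ and $V$ be the open balls of radius $r$ around $x$ and around an arbitrary point.
  If $gU$ and $g'U$ both meet $V$, then $d(g^{-1}g'x,x) < 4r$, so there are at most $n$ such elements $g$.

  One direction of \ref{k:Proper} is a special case of \ref{k:Uniform}.
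  The other is Palais's theorem that a proper action of a Lie group, here a countable discrete one, on a separable metrisable space preserves a compatible metric \cite[Section~4.3]{Pal}.

  For \ref{k:Ergodic}, let $f$ be such a map, and let $z$ belong to the support of its distribution.
  The function $d(f(\cdot),\Gamma z)$ is invariant, hence essentially constant, and by the choice of $z$ this constant is zero.
  Since $\Gamma z$ is closed, almost all values of $f$ lie in it, and $f^{-1}(z)$ has positive measure.
  The stabiliser of $z$ acts ergodically on this atomless set, so it is infinite, and therefore equal to $\Gamma$.
\end{proof}

Simple groups over local fields enjoy a further, large-scale property, due to Cornulier \cite{Cor}: each of their continuous isometric actions either has bounded orbits or is metrically proper (see also \cite{TV}).
We conclude by observing that our theorem cannot be strengthened in this direction.

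\begin{prp}
  Every countably infinite group $G$ admits an unbounded left-invariant metric with an infinite ball.
\end{prp}
\begin{proof}
  Fix an integer-valued left-invariant metric on $G$ with finite balls.
  For $F \subseteq G$, let $d_F$ be the largest left-invariant metric below it which satisfies $d_F(1,x) \leq 1$ for all $x \in F$.
  Let $W_t(F)$ be the closed $d_F$-ball of radius $t$ around the identity.
  For finite $F$, its cardinality is bounded in terms of $t$ and of the cardinality of $F$.
  Fix a non-principal ultrafilter $\cU$ on $G$, and put
  \[
  Z_t(F) = \bigl\{z \in G : z \in W_t(F \cup \{x_1,\ldots,x_t\}) \text{ for $\cU^{\otimes t}$-almost all } (x_1,\ldots,x_t)\bigr\}.
  \]
  This set contains $W_t(F)$, and it is finite by the preceding bound.

  If $z \notin Z_t(F)$, then $z \notin Z_t(F \cup \{x\})$ for $\cU$-almost all $x$.
  Otherwise $z \in W_t(F \cup \{x_0,\ldots,x_t\})$ for almost all $(x_0,\ldots,x_t)$.
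  A product witnessing this involves at most $t$ of the $x_i$, so one fixed coordinate can almost always be omitted, and $z \in Z_t(F)$.

  Starting from $F_0 = \varnothing$, we may therefore choose inductively $z_t \notin Z_t(F_{t-1})$, and then a finite set $F_t \supsetneq F_{t-1}$ such that $z_i \notin Z_i(F_t)$ for all $i \leq t$.
  For $F = \bigcup F_t$, the ball $W_1(F)$ is infinite, while $d_F(1,z_t) > t$ for all $t$.
\end{proof}

\end{document}
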